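\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\rdet}{r_{\rm det}}

\title{Exact thresholds for stochastic Turing pattern formation in a model with passive and general active transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the region of stochastic Turing patterns in an activator--inhibitor model in which the activator diffuses and the inhibitor is carried by an arbitrary unbiased Markov transport process, with any finite number of running, pausing or bound states. The two-state case is the Kim--Bressloff model of synaptogenesis in \textit{C. elegans}. Within the linear noise approximation, we prove that the zero-frequency activator spectrum of a stable state peaks at a nonzero wavenumber if and only if the activator hopping rate is below $\Gamma_u\sigma^2/2$. Here $\Gamma_u$ is an explicit constant of the kinetics and $\sigma^2$ is the mean-square displacement of an inhibitor molecule over its lifetime. No other feature of the transport affects this boundary. It always exceeds the deterministic threshold, by a factor for which we find the optimal lower bound, and motor pauses can remove the deterministic instability altogether. We also prove that no such transport causes a Turing--Hopf instability, and that stochastic waves occur for some transport exactly when the well-mixed system has quasi-cycles. Finally, we bound the amplification of noise by a sharp constant that is independent of the transport.
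\end{abstract}

\section{Introduction}

Chemical reactions coupled to molecular transport can destabilize a uniform state and select a length scale. Turing \cite{Turing} discovered this for reaction--diffusion (RD) systems. Gierer and Meinhardt \cite{GM} identified its most familiar realization, in which a self-enhancing activator stimulates the production of an inhibitor of longer range. Inside a cell, that range need not come from diffusion. Brooks and Bressloff \cite{BB} proposed a reaction--diffusion--advection (RDA) model for the spacing of synapses in \textit{C. elegans}. Its activator is the diffusing kinase CaMKII, and its inhibitor is the glutamate receptor GLR-1, which motors carry back and forth along a neurite. (Turing systems built from correlated random walks go back to Hillen \cite{Hillen}.)

At finite copy numbers, even a stable uniform state can display a preferred wavelength, seen as a peak in the spectrum of its fluctuations. Such stochastic Turing patterns have been analyzed in RD master equations \cite{BG09,BFP,BG11}, using the spectral method of \cite{LM}, and in reaction--subdiffusion systems \cite{BaronGalla}. Their analytical boundary is usually obtained from a local test, namely that the spectrum increases away from zero wavenumber \cite{BG11,MS}. This test is sufficient for a peak, but its failure does not exclude a peak further out. Kim and Bressloff \cite{KB} applied it to a compartmental RDA model and found that noise enlarges the patterning region. They treated two motor states with Gierer--Meinhardt kinetics, and located the global maximum of the spectrum numerically. They also left two questions open. One concerns the pauses observed in GLR-1 transport \cite{Hoerndli}. The other is whether RDA systems show the giant amplification of noise found in RD systems by Biancalani, Jafarpour and Goldenfeld \cite{BJG}.

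Here we solve the problem for all unbiased finite-state Markov transport processes at once, and for a general class of kinetics. Our main result, Theorem \ref{thm:main}, is an explicit necessary and sufficient condition for stochastic Turing patterns, which involves the transport only through one mean-square displacement. For the model of \cite{KB} without basal production, it shows that noise raises the critical activator hopping rate by a factor of more than $8.7$, whatever the other parameters. We also answer both open questions. Sufficiently long and frequent pauses leave only stochastic patterns, and transport cannot by itself produce giant amplification. As in \cite{KB}, all stochastic results concern the linear noise approximation.

Section \ref{sect2} defines the model and records two properties of the transport on which the rest of the analysis depends. Section \ref{sect3} gives the deterministic threshold and excludes oscillatory instabilities. In section \ref{sect4} we compute the power spectrum and use it to treat the stochastic threshold, pauses, stochastic waves and pattern amplitudes. Section \ref{sect5} discusses the scope of the results. The longer calculations are in the appendix.

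\section{Microscopic model with passive and general active transport}\label{sect2}

Take a ring of $N$ well-mixed compartments of volume $\Omega$. Compartment $n$ contains activator molecules $U_n$ at concentration $u_n$. It also contains inhibitor molecules $C_{j,n}$ in internal states $j=1,\dots,J$, at concentrations $c_{j,n}$ with sum $c_n$. The transport reactions, with their rates per molecule, are
\begin{equation}
U_n\xrightarrow{\ \kappa_1\ }U_{n\pm1},\qquad C_{j,n}\xrightarrow{\ q_{jj'}(\ell)\ }C_{j',n+\ell},
\end{equation}
where $\kappa_1>0$ and finitely many $q_{jj'}(\ell)$ are nonzero. Let $\w=(w_1,\dots,w_J)^T$ be a stationary distribution of the internal state. Molecules are produced and degraded according to
\begin{equation}
\emptyset\xrightarrow{\Omega f(u_n,c_n)}U_n,\quad
\emptyset\xrightarrow{\Omega w_jh(u_n)}C_{j,n},\quad
U_n\xrightarrow{\mu_1}\emptyset,\quad C_{j,n}\xrightarrow{\mu_2}\emptyset ,
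\end{equation}
with $\mu_1,\mu_2>0$. Let $X_t\in\mathbb Z$ be the displacement of one inhibitor molecule whose initial state is drawn from $\w$, with degradation ignored. We call $(q,\w)$ a \emph{transport} if $X_t$ and $-X_t$ have the same law for every $t$, and $X_t$ is not identically zero. Neither reversibility nor irreducibility is required. The class includes ordinary diffusion, several motor speeds, bound pools and multistage run or pause times.

Our principal example is \emph{run-and-pause transport}. Molecules in states $+$ and $-$ hop right and left at rate $\kappa_2>0$, reverse at rate $\alpha$, and enter a paused state $0$ at rate $\alpha_p$. A paused molecule restarts in each direction at rate $\alpha_r/2$. Thus $w_\pm=(1-w_0)/2$, where $w_0<1$ and $\alpha_rw_0=\alpha_p(1-w_0)$. The model of \cite{KB} is the case $\alpha_p=w_0=0$, with the Gierer--Meinhardt kinetics
\begin{equation}\label{GM}
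f=\beta_1+\rho_1u^2/c,\qquad h=\beta_2+\rho_2u^2 .
\end{equation}
If $\alpha=\alpha_p=\alpha_r=0$, then $w_0$ is arbitrary and we speak of a \emph{frozen fraction} $w_0$.

\subsection{Transport statistics}

Write $s=1-\cos k$, let $\e_j$ be the coordinate vectors, and let $\one=\sum_j\e_j$. The Fourier symbol of the transport is
\begin{equation}
\T(k)=\sum_{j,j',\ell}q_{jj'}(\ell)\,(e^{-ik\ell}\e_{j'}-\e_j)\,\e_j^T .
\end{equation}
The $(j',j)$ entry of $e^{t\T}$ is the expectation of $e^{-ikX_t}$ over paths from state $j$ that end in state $j'$. These entries are bounded, so no eigenvalue of $\T$ has positive real part. Moreover, $\one^Te^{t\T}\w=\E\cos kX_t=:\phi(k,t)$. For $\Re z>0$, and an independent exponential lifetime $\tau$ of rate $\mu_2$, define
\begin{gather}
\chi(k,z)=\int_0^\infty e^{-zt}\phi(k,t)\,dt=\one^T(z-\T)^{-1}\w,\\
\psi(k)=\mu_2\chi(k,\mu_2)=\E\cos kX_\tau,\qquad \sigma^2=\E X_\tau^2\in(0,\infty).
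\end{gather}

Since $\w$ is stationary, $X_t$ has stationary increments. Hence, for complex numbers $\zeta_i$,
\[
\sum_{i,l}\zeta_i\bar\zeta_l\,\phi(k,|t_i-t_l|)=\E\Big|\sum_i\zeta_ie^{ikX_{t_i}}\Big|^2\ge0 .
\]
Bochner's theorem \cite{Feller} states that a continuous positive definite function equal to $1$ at the origin is the Fourier transform of a probability measure. So $\phi(k,t)=\int\cos(\nu t)\,m_k(d\nu)$ for a probability measure $m_k$, and we obtain the first property:
\begin{equation}\label{boch}
\chi(k,z)=\int\frac{z}{z^2+\nu^2}\,m_k(d\nu),\qquad
\psi(k)=\int\frac{\mu_2^2}{\mu_2^2+\nu^2}\,m_k(d\nu)>0 .
\end{equation}
Note that $m_0$ is the point mass at $\nu=0$. The second property follows from the inequality $1-\cos k\ell\le\ell^2s$ for integers $\ell$, together with dominated convergence:
\begin{equation}\label{msd}
0\le1-\psi(k)\le\sigma^2s,\qquad \lim_{k\to0}\frac{1-\psi(k)}{s}=\sigma^2 .
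\end{equation}

\subsection{Kinetic parameters}

Let $(u^*,c^*)$ be a positive solution of $f=\mu_1u$, $h=\mu_2c$, near which $f$ and $h$ are smooth. Then $u_n=u^*$, $c_{j,n}=w_jc^*$ is a uniform steady state. At this state put
\[
a=f_u-\mu_1,\quad b=-f_c,\quad g=h',\qquad
K=\frac{bg}{\mu_2},\quad \Delta=K-a,\quad \eta=\frac{bc^*}{gu^*}.
\]
The constant $K$ is the strength of the inhibitory feedback, and $\eta$ will measure the weight of inhibitor noise. We assume throughout that the well-mixed kinetics is stable and of activator--inhibitor type:
\begin{equation}\label{H1}
b,g>0,\qquad 0<a<\min\{K,\mu_2\}.
\end{equation}
Where stated, we also assume
\begin{equation}\label{H2}
a\le\mu_1,\qquad \Delta\le\mu_1 .
\end{equation}
This is automatic for \eqref{GM}. Indeed, with $\theta_1=1-\beta_1/(\mu_1u^*)$ and $\theta_2=1-\beta_2/(\mu_2c^*)$, both in $(0,1]$, one finds $a=(2\theta_1-1)\mu_1$ and $\Delta=[1-2\theta_1(1-\theta_2)]\mu_1$. Without basal production ($\beta_1=\beta_2=0$),
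\begin{equation}\label{b0}
a=\Delta=\mu_1,\qquad K=2\mu_1,\qquad \eta=\frac{\mu_1^2}{2\rho_1\mu_2}.
\end{equation}
For illustration we use \eqref{b0} with the rates $\mu_1=0.25$/s and $\mu_2=\rho_1=1$/s of \cite{KB}, so that $\eta=1/32$. We call these the reference values.

\section{Deterministic pattern formation in the macroscopic model}\label{sect3}

The ring supports the wavenumbers $k\in(2\pi/N)\mathbb Z$. None of the functions below depends on $N$, and by symmetry we let $k$ range over $[0,\pi]$. A pattern that we exclude is then absent for every $N$, and a pattern that we find is present for all large $N$. Set
\begin{equation}
r=\frac{2\kappa_1}{\sigma^2},\qquad d=2\kappa_1s=r\sigma^2s,\qquad A=d-a .
\end{equation}
Linearizing the rate equations about the uniform state, a mode of wavenumber $k$ evolves under the matrix
\begin{equation}
\calL(k)=\begin{bmatrix}-A&-b\one^T\\ g\w&\T(k)-\mu_2\end{bmatrix}.
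\end{equation}
With $z=\lambda+\mu_2$ and $\Re z>0$, the Schur complement formula gives $\det(\lambda-\calL)=\det(z-\T)\,Y$, where
\begin{equation}\label{Y}
Y(k,\lambda)=\lambda+A+\mu_2K\chi(k,z),\qquad y(k):=Y(k,0)=d-a+K\psi .
\end{equation}
By \eqref{boch}, the eigenvalues with $\Re\lambda>-\mu_2$ are therefore the zeros of
\begin{equation}\label{P}
P(\lambda)=zY=z(\lambda+A)+\mu_2K\int\frac{z^2}{z^2+\nu^2}\,m_k(d\nu).
\end{equation}
The imaginary part of this function factorizes:
\begin{equation}\label{ImP}
\Im P=\Im\lambda\left[2\Re\lambda+\mu_2+A+2\mu_2K\,\Re z\int\frac{\nu^2\,m_k(d\nu)}{|z^2+\nu^2|^2}\right].
\end{equation}
Since $A\ge-a$, a nonreal zero has $\Re\lambda\le-(\mu_2-a)/2$. For real $\lambda\ge-(\mu_2-a)/2$, the first term of \eqref{P} increases strictly to infinity and the second is nondecreasing. As $P(0)=\mu_2y$, the mode decays if $y(k)>0$ and grows if $y(k)<0$.

We have $y(0)=\Delta>0$, so all modes decay exactly when $r$ exceeds
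\begin{equation}\label{rdet}
\rdet=\max_{0<k\le\pi}\frac{a-K\psi(k)}{\sigma^2s}.
\end{equation}
The maximum is attained because the quotient tends to $-\infty$ as $k\to0$. By \eqref{boch} and \eqref{msd}, $a-K\psi<a(1-\psi)\le a\sigma^2s$, so that $\rdet<a$. To see that this bound is optimal, take a molecule shuttling between two sites, with $q_{12}(1)=q_{21}(-1)=\kappa_2$. Then $\psi=1-\sigma^2s$ and $\sigma^2=\kappa_2/(\mu_2+2\kappa_2)$. Hence $\rdet=a-\Delta\mu_2/(2\kappa_2)$, which tends to $a$ as $\kappa_2\to\infty$. We have proved the following.

\begin{theorem}\label{thm:det}
For every transport, all nonreal eigenvalues of $\calL(k)$ satisfy $\Re\lambda\le-(\mu_2-a)/2$, so there is no Turing--Hopf instability. The uniform state is stable if $r>\rdet$ and Turing unstable if $r<\rdet$. Moreover, $\rdet<a$, and the supremum of $\rdet$ over all transports is $a$.
\end{theorem}

For two motor states, Turing--Hopf instabilities were excluded in \cite{KB} by examining the coefficients of a cubic. Equation \eqref{ImP} does this for any number of states.

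\section{Stochastic pattern formation in the mesoscopic model}\label{sect4}

In this section $r>\rdet$, so the uniform state is stable.

\subsection{Linear noise approximation and power spectrum}

Fix $N$, start at the uniform state, and let $\Omega\to\infty$. By Kurtz's central limit theorem \cite{Kurtz}, $\sqrt\Omega$ times the deviation from that state converges in law, on bounded time intervals, to the solution of a linear Langevin equation. Its drift is the linearized rate equation. Its noise covariance is the sum, over reactions, of the steady-state rate times the outer product of the jump vector with itself. Only the rates near the steady state enter, so the singularity of \eqref{GM} at $c=0$ may be regularized in any way.

We study the stationary solution of this equation. Under the unitary spatial Fourier transform, mode $k$ has drift $\calL(k)$. Let $\hat u$ and $\hat c$ be its activator and total inhibitor components at frequency $\omega$, and evaluate $\chi$ and $Y$ at $\lambda=i\omega$. We show in appendix \ref{A:noise} that
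\begin{equation}\label{lang}
(i\omega+A)\hat u=-b\hat c+\xi_u,\qquad \hat c=g\chi\hat u+\xi_c ,
\end{equation}
where $\xi_u$ and $\xi_c$ are independent, with spectral densities $2u^*(\mu_1+d)$ and $2c^*\Re\chi$. Solving \eqref{lang} gives the power spectra
\begin{align}
S_u(k,\omega)&=2u^*\,\frac{\mu_1+d+\eta\mu_2K\Re\chi}{|Y|^2}=2u^*\,\frac{B+\eta\Re Y}{|Y|^2},\label{Su}\\
S_c(k,\omega)&=\frac{2u^*(\mu_1+d)g^2|\chi|^2+2c^*(\omega^2+A^2)\Re\chi}{|Y|^2},\label{Sc}
\end{align}
where
\[
B=\mu_1+\eta a+(1-\eta)d .
\]
The term proportional to $\eta$ in the first form of \eqref{Su} is inhibitor noise transmitted to the activator. It is missing from the component formula used to compute the critical curve in \cite{KB}, which retains only the activator's own noise.

\subsection{Threshold for stochastic Turing patterns}

We say that the activator forms a \emph{stochastic Turing pattern} if $S_u(k,0)>S_u(0,0)$ for some $k\in(0,\pi]$, and similarly for the inhibitor. This is a condition on the global maximum of the zero-frequency spectrum. By \eqref{Su},
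\[
S_u(k,0)=\frac{2u^*R}{y^2},\qquad R=\mu_1+d+\eta K\psi,\qquad R_0:=R|_{k=0}=\mu_1+\eta K .
\]
Using $y-\Delta=d-K(1-\psi)$ and $R-R_0=d-\eta K(1-\psi)$, we obtain the exact identity
\begin{equation}\label{key}
\begin{split}
R_0y^2-\Delta^2R={}&R_0(y-\Delta)^2+\Delta\,(2\mu_1-\Delta+2\eta K)\,d\\
&-\Delta K\,[2\mu_1+\eta(K+a)]\,(1-\psi).
\end{split}
\end{equation}
A pattern exists precisely when \eqref{key} is negative for some $k$. Define
\begin{equation}\label{Gu}
\Gamma_u=\frac{K\,[2\mu_1+\eta(K+a)]}{2\mu_1-\Delta+2\eta K},
\end{equation}
with $\Gamma_u=\infty$ if the denominator is not positive.

Suppose that $r\ge\Gamma_u$. By \eqref{msd}, $d\ge r(1-\psi)$, so the last two terms of \eqref{key} have a nonnegative sum. The first term is a square. Hence there is no pattern at any wavenumber.

Suppose instead that $r<\Gamma_u$. As $k\to0$, the first term is $O(s^2)$ and $(1-\psi)/d\to1/r$. Hence \eqref{key} is negative for all small $k>0$, and a pattern exists.

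Finally, $\Gamma_u>(K+a)/2$. When $\Gamma_u$ is finite, this reduces to $4K\mu_1>(K+a)(2\mu_1-\Delta)$, which holds because $a<K$. A similar identity for the inhibitor is derived in appendix \ref{A:inh}. Together with Theorem \ref{thm:det}, this proves our main result.

\begin{theorem}\label{thm:main}
For every transport, the following hold.
\begin{enumerate}
\item[(a)] The uniform state is stable and the activator forms a stochastic Turing pattern if and only if
\begin{equation}\label{window}
\tfrac12\rdet\,\sigma^2<\kappa_1<\tfrac12\Gamma_u\,\sigma^2 .
\end{equation}
\item[(b)] The interval \eqref{window} always contains positive values of $\kappa_1$. If $\rdet>0$, the ratio of its endpoints satisfies
\[
\frac{\Gamma_u}{\rdet}\ge\frac{\Gamma_u}{a}>\frac{K+a}{2a}>1,
\]
and $\Gamma_u/a$ is the best lower bound valid for all transports.
\item[(c)] If \eqref{H2} holds and $\eta\le1$, then (a) holds for the inhibitor with $\Gamma_u$ replaced by
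\begin{equation}\label{Gc}
\Gamma_c=\frac aK\cdot\frac{2K\mu_1+\eta a(K+a)}{2\mu_1-\Delta+2\eta a},
\end{equation}
and $a<\Gamma_c<\Gamma_u$.
\end{enumerate}
\end{theorem}

The deterministic boundary depends on the law of $X_\tau$ through \eqref{rdet}, whereas the stochastic boundaries depend only on its second moment. Part (c) explains the band, seen numerically in \cite{KB}, in which CaMKII is patterned and GLR-1 is not. The agreement between the local test and the global condition is not automatic: appendix \ref{A:inh} shows that it can fail for the inhibitor when $\eta a>K$.

\subsection{Motor pauses}

For run-and-pause transport, put $\Lambda=\mu_2+2\alpha+\alpha_p$. We show in appendix \ref{A:pause} that
\begin{equation}\label{psi3}
1-\psi=\frac{\sigma^2s}{1+\sigma^2s/p},\qquad
\sigma^2=\frac{(1-w_0)\kappa_2(\Lambda+2\kappa_2)}{\mu_2\Lambda},
\end{equation}
where
\begin{equation}\label{p}
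\frac1p=\frac{1}{1-w_0}\left[\frac{\mu_2}{\Lambda+2\kappa_2}+\frac{\mu_2+\alpha_r}{\mu_2+\alpha_r+\alpha_p}\right],
\qquad p<1-\frac{w_0\mu_2}{\mu_2+\alpha_r}.
\end{equation}
With $x=\sigma^2s$, equation \eqref{rdet} becomes
\[
\rdet=\max_{0<x\le2\sigma^2}\left[\frac{K}{1+x/p}-\frac\Delta x\right].
\]
If $Kp\le\Delta$, the bracket is negative for all $x>0$. If $Kp>\Delta$, differentiation shows that its maximum over $x>0$ is $(\sqrt K-\sqrt{\Delta/p})^2$, attained at $x^*=p\sqrt\Delta/(\sqrt{Kp}-\sqrt\Delta)$. Since $p<1$, we obtain the following.

\begin{corollary}
For run-and-pause transport, $\rdet<(\sqrt K-\sqrt\Delta)^2$. If $Kp>\Delta$ and $x^*\le2\sigma^2$, then $\rdet=(\sqrt K-\sqrt{\Delta/p})^2$. If
\begin{equation}\label{kill}
\frac{w_0\mu_2}{\mu_2+\alpha_r}\ge\frac aK,
\end{equation}
then no value of $\kappa_1$ gives a deterministic instability, while stochastic patterns occur for all $\kappa_1<\Gamma_u\sigma^2/2$.
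\end{corollary}

Under \eqref{b0}, $\Gamma_u=\mu_1(4+6\eta)/(1+4\eta)$. Whenever a deterministic instability is possible, noise therefore raises the critical hopping rate by a factor
\begin{equation}
\frac{\Gamma_u}{\rdet}>(3+2\sqrt2)\,\frac{4+6\eta}{1+4\eta}>8.7 .
\end{equation}
At the reference values the factor exceeds $21$. For those values, and pauses of mean duration $3$ s, condition \eqref{kill} reads $w_0\ge2/3$. This confirms and strengthens the suggestion in \cite{KB} that pauses can move the system into the purely stochastic regime.

When $\eta\le1$, the selected wavelength is also unique. Let $2u^*M$ be the maximum of $S_u(k,0)$. Since $B>0$, equation \eqref{Su} gives
\[
y-\frac{\eta+\sqrt{\eta^2+4MB}}{2M}\ge0,
\]
with equality exactly at the maximizers. Here $y$ is strictly convex in $s$ by \eqref{psi3}, and $B$ is affine in $s$. The left side is thus strictly convex and has only one zero. The maximizing wavenumber consequently depends continuously on $r$, and tends to zero as $r\uparrow\Gamma_u$.

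\subsection{Stochastic waves}

So far we have considered $\omega=0$. The system has \emph{quasi-cycles} \cite{MN} if $S_u(0,\omega)>S_u(0,0)$ for some $\omega$. It has \emph{stochastic waves} \cite{BGM} if the global maximum of $S_u$ is attained only at points with $k\ne0$ and $\omega\ne0$. The waves in \cite{BGM} rely on a nonlocal reaction and lie near a deterministic wave instability. Theorem \ref{thm:det} rules out such an instability here, but this does not settle whether stochastic waves occur.

By \eqref{Su}, the inequality $S_u\le2u^*M$ says that $Y$ avoids an open disc in the complex plane. Equation \eqref{boch} restricts the possible values of $Y$. Comparing the two, as we do in appendix \ref{A:waves}, leads to the kinetic constant
\begin{equation}\label{Phi}
\Phi_0=K+\sqrt{2K\varrho_0},\qquad \varrho_0=\frac{\Delta\,[2\mu_1+\eta(K+a)]}{2(\mu_1+\eta K)},
\end{equation}
and to the following dichotomy.

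\begin{theorem}\label{thm:waves}
Assume \eqref{H2}.
\begin{enumerate}
\item[(a)] Quasi-cycles occur if and only if $\mu_2<\Phi_0$.
\item[(b)] If $\mu_2\ge\Phi_0$, then $\max_{k,\omega}S_u(k,\omega)=\max_kS_u(k,0)$ for every transport and every $r>\rdet$.
\item[(c)] If $\mu_2<\Phi_0$, then stochastic waves occur for some run-and-pause transport and some $r>\rdet$.
\end{enumerate}
\end{theorem}

Since $\varrho_0\le\Delta\le\mu_1$ and $K\le2\mu_1$, we have $\Phi_0\le4\mu_1$. The constant $4$ is approached under \eqref{b0} as $\eta\to0$. The turnover ratio $\mu_2/\mu_1=4$ used in \cite{KB} is thus the smallest that excludes stochastic waves for all Gierer--Meinhardt parameters and all transports. In particular, part (b) proves the numerical finding of \cite{KB} that the activator spectrum is largest at $\omega=0$.

\subsection{Pattern amplitude}

The mean-square amplitude of activator mode $k$ in a snapshot is $V(k)/\Omega$, where $V=(2\pi)^{-1}\int S_u\,d\omega$. Let $G(t)=[e^{t\calL}]_{11}$. Its Laplace transform is $1/Y$, so $G$ is real. Put
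\[
H=\frac1{2\pi}\int\frac{d\omega}{|Y|^2}=\int_0^\infty G(t)^2\,dt .
\]
We use three sum rules of the kind familiar from linear response theory \cite{Kubo}. They are derived in appendix \ref{A:amp}, with $Y$ and $P$ evaluated at $\lambda=i\omega$:
\begin{equation}\label{sum}
\frac1\pi\int\frac{\Re Y}{|Y|^2}\,d\omega=1,\qquad
\frac1\pi\int\frac{\omega\Im P}{|P|^2}\,d\omega=1,\qquad
\frac1\pi\int\frac{\Im P}{\omega|P|^2}\,d\omega=\frac1{\mu_2y}.
\end{equation}
The first, together with \eqref{Su}, gives $V=u^*(\eta+2BH)$.

By \eqref{ImP}, $\Im P/\omega\ge\mu_2+A$. Since $|Y|^{-2}=(\omega^2+\mu_2^2)|P|^{-2}$, the other two rules give $2(\mu_2+A)H\le1+\mu_2/y$.

For a lower bound, the Cauchy--Schwarz inequality gives $H\ge2\lambda/Y(k,\lambda)^2$ for every real $\lambda>0$. By \eqref{boch}, $\chi/z$ decreases for $z>0$, so $0<Y\le y+\lambda(1+K\psi/\mu_2)$. The choice $\lambda=y/(1+K\psi/\mu_2)$ yields $2yH\ge\mu_2/(\mu_2+K\psi)$.

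Following \cite{BJG}, we now compare the amplitude with the estimate suggested by the slowest eigenvalue. Let $-\gamma<0$ be the largest real part of any eigenvalue of any $\calL(k)$. The well-mixed Jacobian has trace $a-\mu_2$, so $\gamma\le(\mu_2-a)/2$. A scalar mode that relaxes at rate $\gamma$ and is driven by $\xi_u$ has variance $u^*(\mu_1+d)/\gamma$. We therefore define the amplification factor
\[
\mathcal A(k)=\frac{\gamma V(k)}{u^*(\mu_1+d)} .
\]
The function $P$ has no real zero above $-\gamma$, so $P(-\gamma)\ge0$. For $0<z\le\mu_2$, the integral in \eqref{P} is at most $\psi$. Hence
\[
0\le(\mu_2-\gamma)(A-\gamma)+\mu_2K\psi=\mu_2y-\gamma(\mu_2+A-\gamma).
\]
Insert this into the upper bound for $H$, and use $A\ge-a$ and $B/(\mu_1+d)\le1+\eta a/\mu_1$. This gives \eqref{amp} below. Its sharpness is proved in appendix \ref{A:amp}.

\begin{theorem}\label{thm:amp}
For every transport and every $k$, we have $V=u^*(\eta+2BH)$, where
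\begin{equation}
\frac{\mu_2}{\mu_2+K\psi}\le2yH\le\frac{\mu_2+y}{\mu_2+d-a}.
\end{equation}
Moreover,
\begin{equation}\label{amp}
\mathcal A(k)\le\frac{\eta\gamma}{\mu_1}+\frac{1+\eta a/\mu_1}{\mu_2-a}\left(\gamma+\frac{\mu_2^2}{\mu_2-a-\gamma}\right).
\end{equation}
For each $\gamma\in(0,(\mu_2-a)/2]$ with $\gamma(\mu_2-a-\gamma)<\mu_2\Delta$, equality in \eqref{amp} is approached by a sequence of run-and-pause systems whose decay rates tend to $\gamma$.
\end{theorem}

Near the Turing threshold, where $\gamma\to0$, the optimal bound is
\[
\Big(1+\frac{\eta a}{\mu_1}\Big)\Big(\frac{\mu_2}{\mu_2-a}\Big)^2 .
\]
Giant amplification near threshold is thus possible exactly when the kinetics allows it: either $\eta a\gg\mu_1$, or the well-mixed system is close to the Hopf point $a=\mu_2$. At the reference values, the limiting bound is $11/6$, and $\mathcal A<4.3$ for every transport and every stable $\kappa_1$.

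The inhibitor offers no way around this conclusion. In \eqref{lang} we have $|\chi|\le1/\mu_2$, and $\xi_c$ has variance $c^*\phi(k,0)=c^*$. The standard deviation of an inhibitor mode is therefore at most $(g/\mu_2)\sqrt{V}+\sqrt{c^*}$.

\section{Discussion}\label{sect5}

We have determined when intrinsic noise produces a Turing pattern in a system with a diffusing activator and a generally transported inhibitor. The boundary $\kappa_1=\Gamma_u\sigma^2/2$ separates the contributions of kinetics and transport completely. On the transport side, it can be evaluated from a single measured quantity, without a model of the motor states. The deterministic threshold, in contrast, is sensitive to those states and can be removed by pauses. Pauses can also turn quasi-cycles into stochastic waves. No choice of transport, however, can cause an oscillatory instability or raise the amplification above a bound fixed by the kinetics.

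Several assumptions limit these conclusions. The results describe the Gaussian limit of large $\Omega$, not the master equation at very small copy numbers. Each chemical reaction changes only one species, so schemes such as the Brusselator are not covered. We also assumed that transport is unbiased, that new inhibitor molecules enter in the stationary state distribution, and that degradation and inhibition do not depend on the motor state. If receptors act only after delivery to a synapse, for example, the representation \eqref{boch} need not describe the feedback. Which of our thresholds survive in that case remains open.

\appendix
\section{Details of the calculations}

\subsection{Noise in the Langevin equation}\label{A:noise}

Activator production and degradation each contribute $\mu_1u^*$ to the noise intensity of mode $k$. Hopping contributes $2\kappa_1u^*|e^{-ik}-1|^2=2u^*d$. The total is $2u^*(\mu_1+d)$. No reaction changes both species, so the activator and inhibitor noises are independent.

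Let $\mathbf W=\operatorname{diag}(\w)$. Inhibitor production and degradation contribute $2\mu_2c^*\mathbf W$. Transport contributes
\[
c^*\sum_{j,j',\ell}w_jq_{jj'}(\ell)\,(e^{-ik\ell}\e_{j'}-\e_j)(e^{-ik\ell}\e_{j'}-\e_j)^\dagger=-c^*(\T\mathbf W+\mathbf W\T^\dagger).
\]
Here stationarity of $\w$ has been used to replace $\e_{j'}\e_{j'}^T$ by $\e_j\e_j^T$ under the sum. With $z=\mu_2+i\omega$, the inhibitor noise matrix is therefore
\[
\mathbf D=c^*\big[(z-\T)\mathbf W+\mathbf W(z-\T)^\dagger\big].
\]
Solving the inhibitor equations and summing over states gives $\hat c=g\chi\hat u+\xi_c$, where $\xi_c$ has spectral density
\[
\one^T(z-\T)^{-1}\mathbf D\,[(z-\T)^{-1}]^\dagger\one=c^*(\bar\chi+\chi).
\]
This proves \eqref{lang}. See \cite{Warren} for related exact spectra of linear reaction networks.

\subsection{Threshold for the inhibitor}\label{A:inh}

Since $g^2u^*/\mu_2=c^*K/\eta$, equation \eqref{Sc} gives
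\[
S_c(k,0)=\frac{2c^*}{\mu_2}\,\frac{A^2\psi+(K/\eta)\psi^2(\mu_1+d)}{y^2}.
\]
At $k=0$ the second fraction equals $M_c=(a^2+K\mu_1/\eta)/\Delta^2$. A pattern exists exactly when
\[
E:=M_cy^2-A^2\psi-(K/\eta)\psi^2(\mu_1+d)
\]
is negative for some $k$. For $k>0$, put $t=1-a(1-\psi)/d$. Then
\[
y=td+\Delta\psi,\qquad A=td-a\psi,\qquad a(1-\psi)=(1-t)d .
\]
Substituting these relations gives
\begin{equation}\label{E}
E=(2M_c\Delta+a)(t-t^*)\,d\psi^2+2M_c\Delta\,t\,d\psi(1-\psi)+(M_c-\psi)t^2d^2,
\end{equation}
where
\[
t^*=\frac{K/\eta-a}{2M_c\Delta+a}=1-\frac a{\Gamma_c}.
\]
Under \eqref{H2}, $\Gamma_c$ is finite and positive. If also $\eta\le1$, then $M_c\ge K\mu_1/\Delta^2>1$ and $t^*>0$. The latter inequality gives $\Gamma_c>a$.

By \eqref{msd}, $t\ge1-a/r$, with equality in the limit $k\to0$. If $r\ge\Gamma_c$, all three terms of \eqref{E} are nonnegative. If $r<\Gamma_c$, the first is negative and of order $s$ for small $k$, while the others are $O(s^2)$. This establishes the threshold. Since $a<K$,
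\[
\Gamma_c<\frac{a\,[2\mu_1+\eta(K+a)]}{2\mu_1-\Delta+2\eta a}<\Gamma_u ,
\]
which completes the proof of Theorem \ref{thm:main}(c).

If instead $\eta a>K$, then $t^*<0$ and $\Gamma_c<a$. By Theorem \ref{thm:det}, some transport has $\rdet>\Gamma_c$. For all $r>\rdet$, equation \eqref{E} then shows that $k=0$ is a local maximum of $S_c(k,0)$. Yet $S_c$ diverges at a nonzero wavenumber as $r\downarrow\rdet$, so the local test misses the pattern.

\subsection{Run-and-pause transport}\label{A:pause}

Let $(x_+,x_-,x_0)^T=(\mu_2-\T)^{-1}\w$ and $\Sigma=x_++x_-$. Subtracting the equations for the two moving states gives
\[
(\Lambda+\kappa_2s)(x_+-x_-)=-i\kappa_2\Sigma\sin k .
\]
Their sum, and the equation for the paused state, then read
\[
(\mu_2+\alpha_p+F)\Sigma-\alpha_rx_0=1-w_0,\qquad (\mu_2+\alpha_r)x_0-\alpha_p\Sigma=w_0,
\]
where
\[
F=\kappa_2s+\frac{\kappa_2^2\sin^2k}{\Lambda+\kappa_2s}=\frac{\kappa_2(\Lambda+2\kappa_2)s}{\Lambda+\kappa_2s}.
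\]
Adding these equations, and using $\psi=\mu_2(\Sigma+x_0)$, gives $1-\psi=F\Sigma$. Eliminating $x_0$ gives $(\mu_2Q+F)\Sigma=(1-w_0)Q$, with $Q=1+\alpha_p/(\mu_2+\alpha_r)$. Hence
\[
\frac1{1-\psi}=\frac1{1-w_0}\left[\frac{\mu_2}F+\frac1Q\right].
\]
This is \eqref{psi3} and \eqref{p}, with $\sigma^2$ identified through \eqref{msd}. Finally, $p<(1-w_0)Q=1-w_0\mu_2/(\mu_2+\alpha_r)$.

\subsection{Proof of Theorem \ref{thm:waves}}\label{A:waves}

\emph{Possible values of $Y$.} Let $z=\mu_2+i\omega$ with $\omega\ne0$, and set $W=\Re Y-A$. By \eqref{boch},
\[
W=\mu_2^2K\int\frac{|z|^2+\nu^2}{|z^2+\nu^2|^2}\,m_k(d\nu),\qquad
\frac{\Im Y}\omega=1+\mu_2K\int\frac{\nu^2-|z|^2}{|z^2+\nu^2|^2}\,m_k(d\nu).
\]
Thus $\Im Y/\omega\ge1-W/\mu_2$. Also
\[
|z^2+\nu^2|\le|z|^2+\nu^2\le\frac{|z|^2}{\mu_2^2}(\mu_2^2+\nu^2),
\]
so $W\ge K\psi\mu_2^2/|z|^2$. Equivalently, $\omega^2\ge\mu_2^2(K\psi-W)/W$. If $W\le\mu_2$, it follows that
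\begin{equation}\label{ImY}
(\Im Y)^2\ge\frac{(K\psi-W)(\mu_2-W)^2}{W}.
\end{equation}
At $k=0$, equality holds in \eqref{ImY} without any restriction on $W$, and $W=K\mu_2^2/|z|^2$ takes all values in $(0,K)$.

\emph{The disc.} For $M>0$, equation \eqref{Su} shows that
\begin{equation}\label{disc}
S_u\le2u^*M\iff|Y-x|^2\ge\varrho^2,\qquad x=\frac\eta{2M},\quad \varrho^2=x^2+\frac BM .
\end{equation}
When $\varrho^2>0$, take $\varrho>0$ and put $W_+=x+\varrho-A$. If $W<W_+\le\min\{K\psi,\mu_2\}$, then $\Re Y-x=\varrho-(W_+-W)$, and \eqref{ImY} gives
\begin{equation}\label{gap}
|Y-x|^2-\varrho^2\ge(W_+-W)\left[W_+-2\mu_2+\frac{\mu_2^2}W-2\varrho\right].
\end{equation}
The bracket decreases with $W$ and tends to $(\mu_2-W_+)^2/W_+-2\varrho$ as $W\uparrow W_+$.

\emph{Part (a).} Take $k=0$ and $M=M_0:=R_0/\Delta^2$, and let $x_0=\eta/(2M_0)$. Then $\varrho=\Delta-x_0=\varrho_0$ and $W_+=K$, and \eqref{gap} is an equality for all $W\in(0,K)$. Quasi-cycles are therefore absent exactly when $(\mu_2-K)^2\ge2K\varrho_0$. This inequality fails if $\mu_2\le K$, because then $0\le K-\mu_2<\Delta<\min\{K,2\varrho_0\}$. It is thus equivalent to $\mu_2\ge\Phi_0$.

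\emph{Part (b).} Let $2u^*M=\max_kS_u(k,0)$, so that $M\ge M_0$. Fix $k$. We may assume $\varrho^2>0$, since otherwise \eqref{disc} holds trivially. By the choice of $M$, $|y-x|\ge\varrho$.

We claim that $y\ge x+\varrho$. If $B\ge0$, this holds because $x-\varrho\le0<y$. If $B<0$, then $\eta>1$ and $B$ decreases with the wavenumber. So $\varrho^2>0$ throughout $[0,k]$, and the continuous function $y-x$ cannot vanish there. It is positive at wavenumber zero, where $B>0$. This proves the claim, which says that $W_+\le K\psi$.

If $W\ge W_+$, then $\Re Y-x\ge\varrho$ and \eqref{disc} holds. Otherwise $0<W<W_+$, and by \eqref{gap} it suffices to prove
\[
\Phi(W_+,\varrho):=W_++\sqrt{2W_+\varrho}\le\mu_2 .
\]
We have $\varrho_0^2=x_0^2+(\mu_1+\eta a)/M_0\ge\mu_1/M_0$. Since $M\ge M_0$ and $B\le\mu_1+\eta a+d$,
\[
\varrho^2\le\varrho_0^2+\frac d{M_0}\le\varrho_0^2\Big(1+\frac d{\mu_1}\Big).
\]
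Using $\varrho_0\le\Delta\le\mu_1$ and $x\le x_0$, we deduce that
\[
\varrho-\varrho_0\le\frac{\varrho_0d}{2\mu_1}\le\frac d2,\qquad
W_+\le x_0+\varrho_0+a-\frac d2=K-\frac d2 .
\]
The function $\Phi$ is concave. Its partial derivatives at $(K,\varrho_0)$ are $1+\sqrt{\varrho_0/(2K)}$ and $\sqrt{K/(2\varrho_0)}$. Therefore
\[
\Phi(W_+,\varrho)\le\Phi_0-\frac d2+\frac{d}{2\mu_1}\sqrt{\frac{K\varrho_0}2}\le\Phi_0\le\mu_2,
\]
where we used $K\varrho_0\le2\mu_1^2$, which follows from \eqref{H2}.

\emph{Part (c).} Consider a frozen fraction $w_0$. Then $w_0\le\psi\le1$ and
\begin{equation}\label{frozen}
\chi(\pi,z)=\frac{w_0}z+\frac{1-w_0}{z+2\kappa_2}.
\end{equation}
As $\kappa_1\to0$ and $\kappa_2\to\infty$, $S_u(\pi,\omega)$ converges to
\begin{equation}\label{limS}
2u^*\,\frac{\mu_1+\eta W}{(W-a)^2+\omega^2(1-W/\mu_2)^2},\qquad W=\frac{w_0K\mu_2^2}{\mu_2^2+\omega^2}.
\end{equation}
For $w_0=1$, this expression equals $S_u(0,\omega)$. By (a), the latter has its maximum $S^*>S_u(0,0)$ at some $\omega^*>0$. Let $W^*\in(0,K)$ be the corresponding value of $W$.

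We have $W^*\ne\mu_2$. Indeed, regard $S_u(0,\omega)$ as a function of $W$. At $W=\mu_2$, the second term in the denominator vanishes together with its derivative, whereas $(\mu_1+\eta W)/(W-a)^2$ has a negative derivative.

For $w_0<1$ close to $1$, the value $W^*$ is reached at a frequency $\omega'\in(0,\omega^*)$. So \eqref{limS} strictly exceeds $S^*$ at $\omega'$. Fix $w_0$ so close to $1$ that, for all small $\kappa_1$ and all $\kappa_2$, the state is stable and $\max_kS_u(k,0)<S^*$. This is possible because $w_0\le\psi\le1$ and $d\le4\kappa_1$. Now choose $\kappa_1$ small and $\kappa_2$ large enough that $S_u(\pi,\omega')>S^*$.

The global maximum of $S_u$ exists, since $S_u\to0$ uniformly as $|\omega|\to\infty$. By construction it lies on neither axis. All the inequalities are strict, so they persist for small positive switching rates with the same $w_0$.

\subsection{Sum rules and sharpness of the amplitude bound}\label{A:amp}

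Let $F(t)$ be a real function whose Laplace transform $\widehat F$ is rational, vanishes at infinity, and has no pole in $\Re\lambda\ge0$. Fourier inversion of the even extension of $F$ gives
\[
\frac1\pi\int\Re\widehat F(i\omega)\,d\omega=F(0).
\]
Taking $F=G$, with $G(0)=1$, gives the first rule in \eqref{sum}. Next let $\widehat F=1/P$. Since $P\sim\lambda^2$, we have $F(0)=0$ and $F'(0)=1$. The functions $F'(t)$ and $\int_t^\infty F$ have transforms $\lambda/P$ and $[1/P(0)-1/P]/\lambda$. Applying the inversion formula to them gives the second and third rules.

For sharpness, fix $\gamma_1\in(0,(\mu_2-a)/2]$, set $\gamma_2=\mu_2-a-\gamma_1$, and suppose that $\gamma_1\gamma_2<\mu_2\Delta$. Take the frozen fraction $w_0=(a+\gamma_1\gamma_2/\mu_2)/K\in(0,1)$. By \eqref{boch}, the moving molecules contribute positively to $\chi$ for real $z>0$. Hence, at every wavenumber and for real $\lambda>-\gamma_1$,
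\[
P(\lambda)\ge z(\lambda-a)+w_0\mu_2K=(\lambda+\gamma_1)(\lambda+\gamma_2)>0 .
\]
Together with Theorem \ref{thm:det}, this shows that the state is stable with $\gamma\ge\gamma_1$.

Let $\kappa_1\to0$ and $\kappa_2\to\infty$. By \eqref{frozen}, at $k=\pi$ the function $P$ converges to $(\lambda+\gamma_1)(\lambda+\gamma_2)$ locally uniformly in $\Re z>0$. Hurwitz's theorem then gives $\gamma\to\gamma_1$. Since $|Y|\ge|\omega|-|A|-K$, dominated convergence gives
\[
H\to\frac1{2\pi}\int\frac{(\omega^2+\mu_2^2)\,d\omega}{(\omega^2+\gamma_1^2)(\omega^2+\gamma_2^2)}
=\frac{\gamma_1\gamma_2+\mu_2^2}{2(\mu_2-a)\gamma_1\gamma_2}.
\]
As $d\to0$ and $B\to\mu_1+\eta a$, the factor $\mathcal A(\pi)$ converges to the right side of \eqref{amp} with $\gamma=\gamma_1$.

\end{document}
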